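\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathtt{Id}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Def}{Def}
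\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cotr}{cotr}

\begin{document}

\title[Deformations of Azumaya algebras over a ring]
{Deformations of Azumaya algebras over an arbitrary ground ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

This paper determines over which ground rings Azumaya algebras have
the same deformation theory as their centers.

By the work of Gerstenhaber \cite{G}, the deformations of an
associative algebra are the Maurer--Cartan elements of its Hochschild
complex. In characteristic zero they depend only on the
quasi-isomorphism class of this complex as a differential graded Lie
algebra (DGLA) \cite{GM}. Over other rings the gauge group cannot be
obtained by exponentiating the bracket, and one uses the finer
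operation of substituting cochains into one another, cf.\ \cite{V}.
Substitution makes the cochains an operad. The bracket, the cup
product and the braces are all derived from this operad \cite{GV}.

Bressler, Gorokhovsky, Nest and Tsygan \cite{BGNT1} proved that an
Azumaya algebra on a $C^\infty$ manifold has the deformation theory of
the algebra of functions. They did so by joining the two DGLAs of
multidifferential cochains by quasi-isomorphisms, and they constructed
such a chain on complex manifolds as well. Endomorphism algebras of
vector bundles were treated by Dolgushev \cite{Do}. The theory for
gerbes on manifolds, including a formality theorem, is developed in
\cite{BGNT2,BGNT3}. These arguments require a smooth center and
characteristic zero.

Our main result, Theorem \ref{main}, removes both restrictions and
finds the exact range of validity of the statement. Let $k$ be a
commutative ring and $n\geq1$. Let $A$ be an Azumaya algebra of degree
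$n$ over any commutative $k$-algebra $Z$, and let $B$ be any
associative $Z$-algebra which is projective over $k$. We prove that
\emph{$B$ and $A\otimes_ZB$ have equivalent deformation theories for
all such $Z$, $A$, $B$ if and only if $n^ek=n^{e+1}k$ for some $e$.}
When this condition holds, the two Hochschild complexes are joined by
quasi-isomorphisms which respect the whole operad structure.

The condition holds over every field. So the theorem covers singular,
non-reduced and non-noetherian centers, and it covers degrees
divisible by the characteristic. For instance, the Weyl algebra in
characteristic $p$ has the deformation theory of a polynomial ring. On
the other hand, the condition fails over $\ZZ$ for every $n\geq2$, and
there we obtain an explicit counterexample with smooth center. In the
last section we return to manifolds and obtain the comparison of
\cite{BGNT1} at the level of operads, with no auxiliary choices.

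By the deformation theory of an algebra we mean the functor of
$2$-groupoids formed by deformations, their isomorphisms, and the
units which conjugate one isomorphism into another, cf.\
\cite{BGNT3}. An equivalence of deformation theories gives a natural
bijection between isomorphism classes of deformations. Our
counterexample is detected by automorphisms. We do not decide whether
the sets of isomorphism classes alone can always be matched over
$\ZZ$.

The proof has two parts. First we attach to $A$ a class $o(A)$ in a
third cohomology group of jets. It is Teichm\"uller's cocycle
\cite{EM} for the groupoid of infinitely close points, and it plays
the role of the closed $3$-form of \cite{BGNT3}. The complex in which
it lives was studied by Mundinger \cite{M} in connection with twisted
differential operators. In characteristic $p$ the class vanishes
because this complex is $p$-complete, as observed in \cite{M}, while
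the Brauer group is $p$-divisible \cite{KOS}. We show that it does not
vanish in general in mixed characteristic.

Second, a trivialization of $o(A)$ yields a linear category whose
objects are infinitely close points. We associate an operad of
cochains to every such category. The product of our category with the
trivial one then gives an operad which maps onto the cochains of both
algebras. The cotrace map, used in \cite{BGNT1} as a morphism of
DGLAs, is needed here only as a map of complexes. To pass from
multidifferential cochains to arbitrary ones we use a resolution
together with Keller's triangular construction \cite{K}.

Additive invariants of Azumaya algebras were compared with those of
the center in \cite{CW,Sch,TV}. In \cite{BGNT1} the comparison of
deformation theories is related to a conjecture of Schack \cite{Sch}.
A different approach to comparing the higher structures on Hochschild
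complexes, through the monoidal category of bimodules, is developed in
\cite{LV}.

\section{Azumaya algebras.}

Throughout, $k$ is a commutative ring, and unadorned $\otimes$ and
$\Hom$ of modules are taken over $k$. Algebras are associative and
unital.

\begin{definition}
An \emph{Azumaya algebra} over a commutative ring $Z$ is a $Z$-algebra
$A$ which is a faithful finitely generated projective module and for
which $A\otimes_ZA^{op}\to\End_Z(A)$ is bijective. It has
\emph{degree} $n$ if it has constant rank $n^2$. In that case it is
\'etale locally isomorphic to $\Mat_n$.
\end{definition}

We use the following known facts. For (A1) and (A2) see \cite{Gr,KO};
(A2) follows from separability by successive approximation. Fact (A3)
is the theorem of Knus, Ojanguren and Saltman \cite{KOS}, see also
\cite{T}.
\begin{enumerate}
\item[(A1)] If $N$ is a nilpotent ideal of $Z$, then every Azumaya
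algebra over $Z/N$ lifts to $Z$, and $\Br(Z)=\Br(Z/N)$.
\item[(A2)] If $Z$ is $N$-adically complete, then every isomorphism
modulo $N$ between Azumaya $Z$-algebras lifts. An automorphism which
is the identity modulo $N$ equals $\Ad(u)$ for some
$u\equiv1\bmod N$, unique up to a factor in $1+N$.
\item[(A3)] If $pZ=0$ for a prime $p$, then $\Br(Z)$ is $p$-divisible.
\end{enumerate}

\begin{lemma}\label{multilinear}
Let $A$ be an Azumaya $Z$-algebra. The map
$A^{\otimes_Z(r+1)}\to\Hom_Z(A^{\otimes_Zr},A)$ which sends
$\gamma_0\otimes\dots\otimes\gamma_r$ to
$(a_1,\dots,a_r)\mapsto\gamma_0a_1\gamma_1\cdots a_r\gamma_r$ is
bijective.
\end{lemma}
\begin{proof}
By descent we may take $A=\Mat_n(Z)$. Then tensor products of matrix
units go bijectively to the standard basis of the target.
\end{proof}

\begin{lemma}\label{smooth}
Let $A$ be an Azumaya algebra of degree $n$ over a commutative
$k$-algebra $Z$. There are a smooth $k$-algebra $S$ which is free as a
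$k$-module, a homomorphism $S\to Z$, and an Azumaya $S$-algebra $A'$
of degree $n$ with $A\cong A'\otimes_SZ$.
\end{lemma}
\begin{proof}
Write the module $A$ as the image of an idempotent $m\times m$ matrix.
Consider the functor on commutative rings which classifies an
idempotent $m\times m$ matrix of rank $n^2$ together with an Azumaya
algebra structure on its image. It is represented by a finitely
generated ring $S_0$. Indeed, algebra structures form a closed
subscheme of a vector bundle over the affine scheme of idempotents,
and the Azumaya condition is the invertibility of a determinant.
Idempotents, Azumaya algebras and isomorphisms of projective modules
all lift modulo nilpotent ideals. Hence $S_0$ is smooth over $\ZZ$.

Any two points of the functor are \'etale locally conjugate under
$\GL_m$. The orbit map $\GL_m\to\Spec S_0$ of a point given by
$\Mat_n(\ZZ)$ therefore has sections \'etale locally, so $S_0$ embeds
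in the coordinate ring of $\GL_m$. For a primitive homogeneous
polynomial $f\in\ZZ[w_1,w_2,\dots,w_d]$ the abelian group $\ZZ[w,1/f]$
is free: it is the union of the groups $f^{-l}\ZZ[w]$, and the
successive quotients are copies of the free group $\ZZ[w]/(f)$. Taking
$f=\det$ shows that $S_0$ is free. Put $S=S_0\otimes_\ZZ k$.
\end{proof}

\begin{example}\label{cyclic}
Let $R=k[w_1,\dots,w_n,\Delta^{-1}]$, where
$\Delta=\prod_{i<j}(w_i-w_j)$, and let $\tau$ permute the variables
cyclically. The symmetric group acts freely on $\Spec R$. Hence $R$ is
a cyclic Galois extension of $R^\tau$, and $R^\tau$ is \'etale over the
ring of symmetric polynomials. The skew Laurent ring
\[
A_\cyc=R[v^{\pm1}],\qquad vf=\tau(f)v\quad(f\in R),
\]
is a cyclic Azumaya algebra of degree $n$ over
$S_\cyc=R^\tau[y^{\pm1}]$, where $y=v^n$. The algebra $S_\cyc$ is
\'etale over a polynomial ring in $n+1$ variables. All these algebras
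come from $\ZZ$ by base change, and they are free $k$-modules by the
last step of the preceding proof.
\end{example}

\section{Jets}

\subsection{The obstruction class}
Let $S$ be a smooth $k$-algebra. Let $I_r$ be the kernel of the
multiplication $S^{\otimes(r+1)}\to S$, and let $J_r=J_r(S)$ be the
$I_r$-adic completion of $S^{\otimes(r+1)}$. The quotients
$S^{\otimes(r+1)}/I_r^l$ are finitely generated and projective over
each tensor factor $S$.

We regard an element of $J_r$ as a function of infinitely close points
$x_0,\dots,x_r$ of $\Spec S$. Subscripts denote substitution of
variables, so that $u_{013}$ means $u(x_0,x_1,x_3)$. Substitution makes
$J_\bullet$ a cosimplicial ring. The multiplicative groups
$U^r=1+I_rJ_r$ form a complex $U^\bullet(S)$, whose differential we
denote by $\partial$.

Let $A$ be an Azumaya $S$-algebra, and let $A_{x_i}$ be its pull-back
to $J_r$ along the variable $x_i$. By (A2) there is a $J_1$-algebra
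isomorphism $\sigma_{01}:A_{x_1}\to A_{x_0}$ which is the identity
modulo $I_1$. Again by (A2), over $J_2$ there is $u_{012}\in A_{x_0}$,
congruent to $1$ modulo $I_2$, such that
\begin{equation}\label{eq:u}
\sigma_{01}\sigma_{12}=\Ad(u_{012})\,\sigma_{02}.
\end{equation}
Computing $\sigma_{01}\sigma_{12}\sigma_{23}$ in two ways, we find
$c\in U^3$ with
\begin{equation}\label{eq:c}
\sigma_{01}(u_{123})\,u_{013}=c\,u_{012}\,u_{023}.
\end{equation}

\begin{lemma}\label{class}
The element $c$ is a cocycle, and its class $o(A)$ does not depend on
$\sigma$ and $u$. The resulting map $o:\Br(S)\to H^3(U^\bullet(S))$ is
a homomorphism compatible with change of the ground ring.
\end{lemma}
\begin{proof}
This is the classical computation of \cite{EM}. Reduce the expression
$\sigma_{01}(\sigma_{12}(u_{234})u_{124})u_{014}$ to a multiple of
$u_{012}u_{023}u_{034}$ by means of \eqref{eq:u} and \eqref{eq:c}. One
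way gives the factor $c_{1234}c_{0134}c_{0123}$ and the other gives
$c_{0124}c_{0234}$. Thus $\partial c=1$.

Multiplying $u$ by $b\in U^2$ multiplies $c$ by $\partial b$. Any other
choice of $\sigma$ is $\sigma'=\Ad(g)\sigma$ with $g\equiv1$. For
$\sigma'$ we may take
\begin{equation}\label{eq:change}
u'_{012}=g_{01}\,\sigma_{01}(g_{12})\,u_{012}\,g_{02}^{-1},
\end{equation}
and this leaves $c$ unchanged.

The construction commutes with tensor products and with base change.
If $A=\End_S(M)$, choose an isomorphism $g_{01}:M_{x_1}\to M_{x_0}$
lifting the identity. Then $\sigma=\Ad(g)$ and
$u=g_{01}g_{12}g_{02}^{-1}$ give $c=1$.
\end{proof}

\subsection{Vanishing of the obstruction}
Let $\nu(a)$ denote the determinant of left multiplication by $a$. It
is multiplicative and invariant under $\sigma$. If $A$ has degree $n$,
then \eqref{eq:c} gives
\begin{equation}\label{eq:norm}
c^{n^2}=\partial\,\nu(u).
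\end{equation}

\begin{prop}\label{vanishing}
Suppose that $n^ek=n^{e+1}k$ for some $e$. Then $o(A)$ is trivial for
every Azumaya algebra $A$ of degree $n$ over a smooth $k$-algebra $S$.
\end{prop}
\begin{proof}
The ideal $n^ek$ is generated by an idempotent. So $k$ is a finite
product of rings in each of which either $n$ is invertible or some
prime $p$ is nilpotent. We treat each factor separately.

If $n$ is invertible, then raising to the $n$-th power is bijective on
every $U^r$, and the claim follows from \eqref{eq:norm}.

Suppose that $p^ak=0$. By (A1) and (A3) the group $\Br(S)$ is
$p$-divisible. By Lemma \ref{class} there are therefore cocycles
$c_0=c,c_1,c_2,\dots$ and elements $b_m\in U^2$ with
$c_m=c_{m+1}^p\,\partial b_m$. For $l\geq1$ the $p^a$-th power map
takes $1+I_r^lJ_r$ into $1+I_r^{l+1}J_r$. Hence $c_m^{p^m}\to1$, the
product $b=\prod_{m\geq0}b_m^{p^m}$ converges, and $c=\partial b$.
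\end{proof}

\subsection{Non-vanishing of the obstruction}
We use the notation of Example \ref{cyclic}.

\begin{lemma}\label{integral}
Suppose that $k$ is a valuation ring with fraction field $K$ of
characteristic zero, and that $\bigcap_mp^mk=0$ for some prime $p$.
Let $\zeta\in J_1(R)$ satisfy $\zeta_{02}=\zeta_{01}+\zeta_{12}$. Then
$\zeta=F(x_1)-F(x_0)$ for some $F\in R\otimes K$ with $F-\tau F\in R$.
\end{lemma}
\begin{proof}
Write $x_0=w$ and $x_1=w+h$, so that $J_1(R)=R[[h_1,\dots,h_n]]$. The
cocycle identity gives $\zeta|_{h=0}=0$ and
$\partial\zeta/\partial h_i=\omega_i(w+h)$ for a closed form
$\sum\omega_i\,dw_i$ with coefficients in $R$. In characteristic zero,
the first de Rham cohomology of the complement of a hyperplane
arrangement is spanned by the logarithmic differentials of the
equations of the hyperplanes \cite{B}. Therefore
\[
\zeta=F(w+h)-F(w)+\sum_{i<j}\lambda_{ij}
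\log\Bigl(1+\frac{h_i-h_j}{w_i-w_j}\Bigr)
\]
with $F\in R\otimes K$ and $\lambda_{ij}=\lambda_{ji}\in K$.

Let $|\cdot|$ be the Gauss valuation on $K(w)$, written
multiplicatively. On a polynomial it is the largest absolute value of
a coefficient. Since $|\Delta|=1$, the ring $R$ is the unit ball of
$R\otimes K$. Taylor coefficients of elements of $R$ lie in $R$, so
the Taylor coefficients of $F$ are bounded by $|F|$. The logarithms
contribute
\[
\frac{(-1)^{m-1}}{m}\sum_{j\neq i}\frac{\lambda_{ij}}{(w_i-w_j)^m}
\]
to the coefficient of $h_i^m$. The functions $(w_i-w_j)^{-m}$, $j\ne i$,
are linearly independent over the residue field. So this contribution
has absolute value $\max_j|\lambda_{ij}|/|m|$. As $\zeta$ has
coefficients in $R$, we get $|\lambda_{ij}|\leq|m|\max(1,|F|)$ for all
$m$. Letting $m$ run through the powers of $p$ gives $\lambda_{ij}=0$.

Thus $\Phi=1\otimes F-F\otimes1\in R\otimes R\otimes K$ has integral
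Taylor expansion along the diagonal. If its Gauss valuation exceeded
$1$, then rescaling and reducing would give a non-zero rational
function over the residue field whose Taylor expansion along the
diagonal is zero. This is impossible, so $\Phi\in R\otimes R$. Applying
$f\otimes g\mapsto\tau(f)g$ to $\Phi$ gives $F-\tau F\in R$.
\end{proof}

\begin{prop}\label{nonvanishing}
If $n^ek\neq n^{e+1}k$ for all $e$, then $o(A_\cyc)$ is non-trivial.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to a valuation ring.}
By assumption the ideal $nk+\bigcup_e\operatorname{Ann}(n^e)$ is
proper. Let $\mathfrak q$ be a prime ideal containing it. Then $n$ is
not nilpotent in $k_{\mathfrak q}$, so some prime ideal
$\mathfrak p\subset\mathfrak q$ does not contain $n$. Choose a prime
number $p\in\mathfrak q$ dividing $n$, and a valuation ring $W$
dominating $(k/\mathfrak p)_{\mathfrak q}$. The quotient
$W/\bigcap_mp^mW$ is a valuation ring in which $p$ is neither zero nor
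a unit, and it satisfies the hypotheses of Lemma \ref{integral}. By
Lemma \ref{class} we may replace $k$ with this ring.

\emph{Step 2: computation of the cocycle.}
Put $S=S_\cyc$ and $\tilde J_r=J_r(R[y^{\pm1}])$. Write the variables
of $\tilde J_r$ as $(x_i,y_i)$, where $x_i$ is a point of $\Spec R$.
Since $R[y^{\pm1}]$ is finite \'etale over $S$, its pull-back to
$J_r(S)$ along any of the variables is canonically $\tilde J_r$, with
$\tau$ acting diagonally. The $i$-th pull-back of $A_\cyc$ is generated
by $\tilde J_r$ and an element $v_i$ with $v_i^n=y_i$.

The trace $\Tr:R\to R^\tau$ is surjective. Choose $a\in R$ with
$\Tr a=1$. By successive approximation, choose a series
$\beta(x,t)=1+a(x)t+\cdots\in R[[t]]$ of norm $1+t$. Put
$\beta_{01}=\beta(x_0,y_1/y_0-1)$. Then $(\beta_{01}v_0)^n=y_1$, so we
may define $\sigma_{01}$ to be the identity on $\tilde J_1$ and to send
$v_1$ to $\beta_{01}v_0$.

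The automorphism $\sigma_{01}\sigma_{12}\sigma_{02}^{-1}$ fixes
$\tilde J_2$, and $\tilde J_2$ is its own centralizer. Hence
$u\in\tilde J_2$. Evaluating \eqref{eq:u} on $v_2$ gives
\begin{equation}\label{eq:hilbert}
u/\tau(u)=\beta_{01}\beta_{12}\beta_{02}^{-1}.
\end{equation}
Moreover $c=\partial u$ in $U^\bullet(R[y^{\pm1}])$.

Suppose that $o(A_\cyc)$ is trivial. After multiplying $u$ by an
element of $U^2(S)$, which does not affect \eqref{eq:hilbert}, we have
$\partial u=1$. In particular $u_{001}=u_{011}=1$.

\emph{Step 3: an additive cocycle.}
Let $\varepsilon^2=0$, $\xi_i=(x_i,y)$ and
$\xi_i'=(x_i,y(1+\varepsilon))$. Define $\eta\in R[y^{\pm1}][[h]]$ by
\[
\frac{u(\xi_0,\xi_1,\xi_1')}{u(\xi_0,\xi_0',\xi_1')}
=1+\varepsilon\,\eta(x_0,x_1,y).
\]
Take the alternating product of the identities $\partial u=1$ at the
three quadruples
\[
(\xi_0,\xi_1,\xi_2,\xi_2'),\qquad(\xi_0,\xi_1,\xi_1',\xi_2'),\qquad
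(\xi_0,\xi_0',\xi_1',\xi_2').
\]
The result is
\begin{align*}
1+\varepsilon(\eta_{01}+\eta_{12}-\eta_{02})
&=\frac{u(\xi_0,\xi_1,\xi_2)}{u(\xi_0',\xi_1',\xi_2')}\\
&=1-\varepsilon\,y\frac{\partial}{\partial y}\log u(\xi_0,\xi_1,\xi_2),
\end{align*}
where the logarithm is taken over $K$. The last term has zero
coefficient at $y^0$. So the coefficient $\zeta\in R[[h]]$ of $y^0$ in
$\eta$ satisfies $\zeta_{02}=\zeta_{01}+\zeta_{12}$.

By \eqref{eq:hilbert} we have
$1+\varepsilon(\eta-\tau\eta)=\beta(x_1,\varepsilon)/\beta(x_0,\varepsilon)$.
Therefore
\[
\zeta-\tau\zeta=a(x_1)-a(x_0).
\]
Let $F$ be as in Lemma \ref{integral}. Then $a-(F-\tau F)$ lies in $R$
and has zero differential, so it is a constant $\kappa\in k$. Taking
traces gives $1=n\kappa$. This is impossible, since $p$ divides $n$ and
is not a unit.
\end{proof}

\subsection{Jet categories}
\begin{definition}
A \emph{jet category} over $S$ is a finitely generated projective
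$J_1$-module $P=P(x_0,x_1)$ with a $J_2$-bilinear composition
\[
P(x_0,x_1)\times P(x_1,x_2)\to P(x_0,x_2)
\]
which is associative over $J_3$ and has a two-sided unit
$1\in P(x_0,x_0)=P/I_1P$. We call the $S$-algebra $P/I_1P$ the
\emph{diagonal} of $P$, and we require it to be faithful over $S$.
\end{definition}

The ring $J_1$ is a jet category with diagonal $S$. The product of two
jet categories, with componentwise composition, is a jet category.

\begin{lemma}\label{category}
If $o(A)$ is trivial, there is a jet category with diagonal $A$.
\end{lemma}
\begin{proof}
Choose $\sigma$ and $u$ with $c=1$. Let $P(x_0,x_1)=A_{x_0}s_{01}$ be
free over $A_{x_0}$ on a symbol $s_{01}$, and put
\[
(as_{01})(bs_{12})=a\,\sigma_{01}(b)\,u_{012}\,s_{02}.
\]
Associativity follows from \eqref{eq:u} and \eqref{eq:c}. Identifying
the first three, or the last three, variables in \eqref{eq:c} gives
$u_{001}=u_{011}=1$. Thus $s_{00}$ is a unit.
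\end{proof}

\section{Deformations of Azumaya algebras.}

\subsection{Review of formal deformation theory}
A \emph{test algebra} is a commutative augmented $k$-algebra
$\fa=k\oplus\fm$ such that $\fm$ is nilpotent and every
$\fm^l/\fm^{l+1}$ is free of finite rank. Over a field these are the
Artinian local algebras with residue field $k$.

For a $k$-algebra $B$ let $\Def(B)(\fa)$ be the following strict
$2$-groupoid.
\begin{itemize}
\item Objects are the $\fa$-bilinear associative products on
$B\otimes\fa$ which reduce to the product of $B$ modulo $\fm$. They are
automatically unital.
\item $1$-morphisms are the $\fa$-algebra isomorphisms which reduce to
the identity.
\item A $2$-morphism $f\Rightarrow g$ is an element $u\equiv1\bmod\fm$
of the target algebra such that $u*f(b)=g(b)*u$ for all $b$.
\end{itemize}
Two functors from test algebras to strict $2$-groupoids are
\emph{equivalent} if they are joined by a chain of natural
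transformations, in either direction, each of which is an equivalence
for every $\fa$. The $2$-morphisms cannot be omitted from a comparison
theorem, since $\Mat_2(k)$ has non-trivial infinitesimal automorphisms
and $k$ has none.

By a \emph{multiplicative operad} we mean a non-symmetric operad $\cw$
of complexes of $k$-modules, with $\cw(0)$ in degrees $\leq0$, together
with a cocycle $\mu\in\cw(2)$ of degree zero such that
$\mu\circ_1\mu=\mu\circ_2\mu$. Its total complex is
\[
\Tot\cw=\prod_{r\geq0}\cw(r)[-r],\qquad\delta=d+[\mu,\cdot\,].
\]
It carries a cup product and braces $x\{y_1,\dots,y_q\}$, and
$(\Tot\cw)[1]$ is a DGLA \cite{GV}. Morphisms of multiplicative operads
preserve all of these structures. The basic example is
$\cc(B)(r)=\Hom(B^{\otimes r},B)$, whose total complex is the
Hochschild complex of $B$.

An \emph{acyclic surjection} is a morphism of multiplicative operads
which is surjective in each arity and is a quasi-isomorphism on $\Tot$.
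Acyclic surjections are stable under composition and pull-back. Hence
any zigzag of them can be replaced by one of the form
$\cdot\leftarrow\cdot\rightarrow\cdot$.

We need the following variant of the Goldman--Millson theorem
\cite{GM,V}.

\begin{prop}\label{GM}
If there are acyclic surjections $\cc(B)\leftarrow\cw\to\cc(B')$, then
$\Def(B)$ and $\Def(B')$ are equivalent.
\end{prop}
\begin{proof}
We use the usual formulas for $A_\infty$-structures,
$A_\infty$-functors and their natural transformations
\cite[Chapter I, \S1]{Se}. They involve only operadic compositions with
integer coefficients. The identities among them hold in any operad,
because an operad embeds in the endomorphism operad of a free algebra
over it.

Let $L=(\Tot\cw)[1]$. Elements of $L^0$ and $L^1$ have no component of
arity zero. Define $\Def(\cw)(\fa)$ as follows. An object is an element
$m\in\mu+L^1\otimes\fm$ with $dm+m\{m\}=0$. A $1$-morphism $m\to m'$ is
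an element $f\in\id+L^0\otimes\fm$ with $df+m'(f,\dots,f)=f\{m\}$. The
set $\id+L^0\otimes\fm$ is a group under the composition of
$A_\infty$-functors, and this equation defines its action on objects.

For $f,g:m\to m'$, the differential of pre-natural transformations on
$(\Tot\cw)\otimes\fa$ is
\[
\delta_{f,g}h=dh+\sum m'(g,\dots,g,h,f,\dots,f)\pm h\{m\}.
\]
Modulo $\fm$ it is $\delta$. Let $\pi:\cw\to\cc(B)$ be the given map.
Filtering by the powers of $\fm$, we see that $\pi$ induces a bijection
\begin{equation}\label{eq:two}
H^0(\delta_{f,g})\xrightarrow{\ \sim\ }
\{u\in B\otimes\fa: u*(\pi f)(b)=(\pi g)(b)*u\text{ for all }b\}.
\end{equation}
The ring $H^0(\Tot\cw)$ maps isomorphically to the centers of $B$ and of
$B'$. So it has a unit, which maps to $1$ in both. Define the
$2$-morphisms $f\Rightarrow g$ to be the classes in $H^0(\delta_{f,g})$
which reduce to this unit.

Composition of natural transformations, and their composition with a
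functor on either side, take cocycles to cocycles
\cite[(1d), (1e)]{Se}. These operations commute with morphisms of
operads, and for $\cc(B)$ they are the operations of $\Def(B)$. By
\eqref{eq:two} they descend to classes and make $\Def(\cw)(\fa)$ a
strict $2$-groupoid. We obtain natural $2$-functors
\[
\Def(B)\leftarrow\Def(\cw)\to\Def(B'),
\]
both bijective on the $2$-morphisms between given $1$-morphisms. By
symmetry, it remains to show that objects and $1$-morphisms lift along
$\pi$. Let $N\subset L$ be the kernel of $\pi$. It is acyclic.

Lift an object of $\Def(B)(\fa)$ to some $m\in\mu+L^1\otimes\fm$. Its
curvature $\Omega=dm+m\{m\}$ lies in $N^2\otimes\fm^l$ with $l\geq1$.
The identity $d\Omega+[m,\Omega]=0$ shows that $\Omega$ is a cocycle,
and hence a coboundary, in $N\otimes\fm^l/\fm^{l+1}$. Correcting $m$ by
an element of $N^1\otimes\fm^l$ increases $l$. After finitely many
steps $\Omega=0$.

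Now let $m$, $m'$ be objects and let $\bar f:\pi m\to\pi m'$. After
acting on $m$ by a lift of $\bar f$, we may assume that $\bar f=\id$.
Then $m'-m\in N^1\otimes\fm^l$ with $l\geq1$. Modulo $\fm^{l+1}$ this
difference is a cocycle, so it equals $-\delta g$ for some
$g\in N^0\otimes\fm^l$. Acting on $m$ by $\id+g$ increases $l$. After
finitely many steps $m=m'$.
\end{proof}

\subsection{The main theorem}
\begin{thm}\label{main}
Let $k$ be a commutative ring and let $n\geq1$. The following
conditions are equivalent.
\begin{enumerate}
\item $n^ek=n^{e+1}k$ for some $e\geq0$.
\item For every commutative $k$-algebra $Z$, every Azumaya $Z$-algebra
$A$ of degree $n$, and every $Z$-algebra $B$ which is projective over
$k$, there are acyclic surjections of multiplicative operads
\[
\cc(B)\longleftarrow\cw\longrightarrow\cc(A\otimes_ZB).
\]
\item For all $Z$, $A$, $B$ as in \textup{(2)}, the functors
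$\Def(A\otimes_ZB)$ and $\Def(B)$ are equivalent.
\item For the algebras of Example \ref{cyclic}, the functors
$\Def(A_\cyc)$ and $\Def(S_\cyc)$ are equivalent.
\end{enumerate}
\end{thm}

The proof is given in \ref{proof}. Condition (1) holds for all $n$ if
$k$ contains $\mathbb Q$ or has non-zero characteristic. It fails for
$k=\ZZ$ when $n\geq2$, and for the $p$-adic integers when $p$ divides
$n$.

\begin{cor}
Let $A$ be an algebra over a field which is Azumaya over its center
$Z$. Then $\Def(A)$ and $\Def(Z)$ are equivalent. The Hochschild
complexes of $A$ and $Z$ are quasi-isomorphic as brace algebras, hence
as DGLAs, and their cohomologies are isomorphic Gerstenhaber algebras.
\end{cor}
\begin{proof}
If $A$ has constant rank, take $B=Z$ in the theorem. In general, apply
Lemma \ref{smooth} and Proposition \ref{vanishing} to each of the
finitely many factors of $Z$ on which the rank is constant. Then apply
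Theorem \ref{technical} below to the product of the resulting smooth
algebras, and use Proposition \ref{GM}.
\end{proof}

\subsection{Hochschild cochains}\label{cochains}
Let $S$ be a smooth $k$-algebra and let $E$ be a differential graded
$S$-algebra in degrees $\leq0$. The ring $S^{\otimes(r+1)}$ acts on
$\cc(E)(r)=\Hom(E^{\otimes r},E)$. The variable $x_0$ acts on the
output, and $x_i$ acts on the $i$-th input. Call a cochain
\emph{multidifferential} if its restriction to each homogeneous
component of $E^{\otimes r}$ is killed by a power of $I_r$. These
cochains form a multiplicative suboperad $\cd(E)\subset\cc(E)$, and
$\cd(E)(r)$ is a complex of $J_r$-modules.

For the rest of this subsection let $B$ be an $S$-algebra, and assume
that $S$ and $B$ are projective over $k$. A \emph{resolution} of $B$ is
a quasi-isomorphism of differential graded $S$-algebras $E\to B$, where
$E$ is as above and each $E^j$ is projective over $S$. One constructs a
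resolution by successively adjoining free non-commuting variables.

\begin{lemma}\label{differential}
If $E$ is a resolution of $B$, then $\Tot\cd(E)\to\Tot\cc(E)$ is a
quasi-isomorphism.
\end{lemma}
\begin{proof}
The multidifferential maps from $(E^{\otimes r})^j$ to an $S$-module
$M$ form the module
\[
\varinjlim_l\Hom_S\bigl((S\otimes(E^{\otimes r})^j)/I_r^l,\,M\bigr).
\]
This is an exact functor of $M$, and so is $\Hom((E^{\otimes r})^j,M)$.
The filtrations by the degree $j$ of the input and by the arity $r$ are
complete. Hence, up to quasi-isomorphism, we may replace cochains with
values in $E$ by cochains with values in $B$ in both complexes.

We now have two first quadrant double complexes. It suffices to compare
them for each fixed $j$ with respect to the Hochschild differential. So
forget the differential of $E$ and work with graded $E$-bimodules. Let
$B_j$ denote $B$ placed in degree $j$.

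For $l\geq1$ put $Q_r^l=E^{\otimes(r+2)}/I_{r+1}^lE^{\otimes(r+2)}$. The
faces of the bar resolution and its contraction $z\mapsto1\otimes z$
respect the adic filtrations. So $Q^l_\bullet$ is a resolution of the
bimodule $E$, and it is a quotient of the projective resolution
$E^{\otimes(\bullet+2)}$. The multidifferential cochains form the
complex $\varinjlim_l\Hom_{E\otimes E^{op}}(Q^l_\bullet,B_j)$. By the
direct limit of the hyper-Ext spectral sequences, it is enough to prove
that
\begin{equation}\label{eq:ext}
\varinjlim_l\Ext^q_{E\otimes E^{op}}(Q_r^l,B_j)=0\qquad(q>0).
\end{equation}

The bimodule $Q_r^l$ is induced, along the flat map
$S\otimes S\to E\otimes E^{op}$, from
$(S\otimes E^{\otimes r}\otimes S)/I_{r+1}^l$. The module
$(E^{\otimes r})^j$ is projective over $S^{\otimes r}$. Hence the direct
system in \eqref{eq:ext} is a retract of
\[
\Ext^q_{S\otimes S}(S^{\otimes(r+2)}/I_{r+1}^l,\,M),
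\]
where $M$ is a product of copies of $B$ and $S\otimes S$ acts through
the two outer factors. Note that $I_1M=0$.

The ideal $I_{r+1}$ is the sum of the ideals of the loci
$x_0=\dots=x_r$ and $x_0=x_{r+1}$. So the quotients
$S^{\otimes(r+2)}/I_{r+1}^l$ are cofinal with the quotients
\[
(S^{\otimes(r+1)}/I_r^{l'})\otimes_S\bigl((S\otimes S)/I_1^l\bigr).
\]
The first factor is finitely generated and projective over $S$. We are
thus reduced to the vanishing of
$\varinjlim_l\Ext^q_{S\otimes S}((S\otimes S)/I_1^l,M)$ for $q>0$.

If $k$ is noetherian, this is the higher local cohomology of an
$I_1$-torsion module, which is zero. In general, $S$ is the base change
of a smooth algebra over a noetherian subring of $k$. The modules
$(S\otimes S)/I_1^l$ for that algebra are flat over the subring, so
passing to it does not change the Ext groups.
\end{proof}

\begin{prop}\label{resolution}
If $E$ is a resolution of $B$, there are acyclic surjections
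$\cc(B)\leftarrow\cg\to\cd(E)$.
\end{prop}
\begin{proof}
Following \cite{K}, consider the differential graded category with two
objects whose endomorphism algebras are $E$ and $B$. The morphisms in
one direction are the $E$--$B$-bimodule $B$, and there are no non-zero
morphisms in the other. Its Hochschild cochains form a multiplicative
operad
\[
\cg'(r)=\cc(E)(r)\times\cc(B)(r)\times
\prod_{i+j=r-1}\Hom(E^{\otimes i}\otimes B\otimes B^{\otimes j},B).
\]
The kernels of the projections of $\Tot\cg'$ to $\Tot\cc(B)$ and to
$\Tot\cc(E)$ are the homotopy fibers of the natural maps
\[
\RHom_{E\otimes E^{op}}(E,E)\to\RHom_{E\otimes B^{op}}(B,B)
\leftarrow\RHom_{B\otimes B^{op}}(B,B).
\]
Both maps are quasi-isomorphisms, because $E\to B$ is one and both
algebras are projective over $k$.

Let $\cg\subset\cg'$ be the preimage of $\cd(E)$. By Lemma
\ref{differential} the inclusion $\Tot\cg\to\Tot\cg'$ is a
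quasi-isomorphism. Hence so are the two projections of $\cg$, and they
are surjective.
\end{proof}

\subsection{The operad of a jet category}\label{operad}
Let $S$ and $E$ be as in the first paragraph of \ref{cochains}, and let
$P$ be a jet category with diagonal $\Lambda$. Put
\begin{gather*}
P_r=P(x_0,x_1)\otimes_{J_r}P(x_1,x_2)\otimes_{J_r}\dots
\otimes_{J_r}P(x_r,x_0),\\
\ct_P(r)=P_r\otimes_{J_r}\cd(E)(r).
\end{gather*}
In particular $P_0=\Lambda$. We now define the compositions in $\ct_P$.

Let $\gamma=\gamma_0\otimes\dots\otimes\gamma_r\in P_r$ have the
variables $x_0,\dots,x_r$. Let $1\leq i\leq r$, and let
$\gamma'=\gamma_0'\otimes\dots\otimes\gamma_q'\in P_q$ have the
variables $x_i,y_1,\dots,y_q$. Put
\begin{equation}\label{eq:compose}
\gamma\circ_i\gamma'=\gamma_0\otimes\dots\otimes\gamma_{i-1}\gamma_0'
\otimes\gamma_1'\otimes\dots\otimes\gamma_q'\gamma_i\otimes\dots
\otimes\gamma_r.
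\end{equation}
For $q=0$ the middle of this expression is the single factor
$\gamma_{i-1}\gamma_0'\gamma_i$. The element \eqref{eq:compose} lies in
$P_{r+q-1}\otimes_{J_{r+q-1}}J_{r+q}$. Here $J_{r+q}$ involves all the
variables, and $J_{r+q-1}$ involves all of them except $x_i$.

For $f\in\cd(E)(r)$, $g\in\cd(E)(q)$ and $\phi\in J_{r+q}$ we define a
cochain $\langle\phi;f,g\rangle\in\cd(E)(r+q-1)$. Suppose first that
$\phi$ is a product of functions of single variables. Then
$\langle\phi;f,g\rangle$ is $f\circ_ig$ with each function multiplied
in at the corresponding input or output; the function of $x_i$ is
inserted between $g$ and $f$. On each homogeneous component of the
input, this rule vanishes on a power of $I_{r+q}$. It therefore extends
by linearity and continuity to all $\phi$.

If $\gamma\circ_i\gamma'=\sum_\alpha\gamma''_\alpha\otimes\phi_\alpha$,
put
\begin{equation}\label{eq:operad}
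(\gamma\otimes f)\circ_i(\gamma'\otimes g)
=\sum_\alpha\gamma''_\alpha\otimes\langle\phi_\alpha;f,g\rangle.
\end{equation}
This is well defined. Indeed, $\langle\phi;f,g\rangle$ is
$J_{r+q-1}$-linear in $\phi$, and a factor of $\phi$ lying in $J_r$ or
$J_q$ may be moved to $f$ or $g$ respectively.

A triple composition, in either order, is computed by the same rule
with one variable for each edge of the corresponding tree: one first
composes in $P$, and then applies the coefficients to the three
cochains. So the operad axioms follow from associativity in $P$ and in
$\cd(E)$.

The cochains $\id$ and $\mu$ are killed by $I_1$ and $I_2$
respectively, and $P_r/I_rP_r=\Lambda^{\otimes_S(r+1)}$. So the elements
$(1\otimes1)\otimes\id$ and $(1\otimes1\otimes1)\otimes\mu$ are defined.
They are the identity and the multiplication of $\ct_P$. Thus
$P\mapsto\ct_P$ is a functor from jet categories to multiplicative
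operads. It preserves surjections, and $\ct_{J_1}=\cd(E)$.

\begin{lemma}\label{identification}
If the diagonal of $P$ is an Azumaya algebra $A$, then
$\ct_P\cong\cd(A\otimes_SE)$ as multiplicative operads.
\end{lemma}
\begin{proof}
Let $H_r$ be the module of $J_r$-multilinear maps
$A_{x_1}\times\dots\times A_{x_r}\to A_{x_0}$. Then
\[
\cd(A\otimes_SE)(r)=H_r\otimes_{J_r}\cd(E)(r).
\]
Under this identification, composition is given by \eqref{eq:operad},
with substitution of multilinear maps in place of \eqref{eq:compose}.
For a free module in place of $A$, both statements just describe
cochains by their matrix entries. They pass to direct summands.

Map $P_r$ to $H_r$ by sending $\gamma$ to
$(a_1,\dots,a_r)\mapsto\gamma_0a_1\gamma_1\cdots a_r\gamma_r$. This
takes \eqref{eq:compose} to substitution. Modulo $I_r$ it is the
bijection of Lemma \ref{multilinear}, which takes $1\otimes1\otimes1$
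to the product of $A$. Both $P_r$ and $H_r$ are finitely generated and
projective over the complete ring $J_r$, so the map is bijective.
\end{proof}

\subsection{The cotrace map}\label{cotracemap}
Choose a lift $s_{01}\in P$ of $1\in\Lambda$. It is an invertible
morphism, since $s_{01}s_{10}$ and $s_{10}s_{01}$ are congruent to $1$
modulo $I_1$. Define $\cotr_s:\cd(E)(r)\to\ct_P(r)$ by
\[
\cotr_s(f)=(s_{01}\otimes s_{01}^{-1}s_{02}\otimes\dots\otimes
s_{0,r-1}^{-1}s_{0r}\otimes s_{0r}^{-1})\otimes f,
\]
and by $\cotr_s(f)=1\otimes f$ when $r=0$. In general this is not a
morphism of operads.

\begin{lemma}\label{cotrace}
The map $\cotr_s:\Tot\cd(E)\to\Tot\ct_P$ is a quasi-isomorphism of
complexes.
\end{lemma}
\begin{proof}
Put $x_{r+1}=x_0$, and note that $s_{00}=1$. The maps
$\lambda\mapsto s_{0i}^{-1}\lambda s_{0,i+1}$ identify $\Lambda_{x_0}$
with $P(x_i,x_{i+1})$. They give an isomorphism
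\begin{equation}\label{eq:amitsur}
\Lambda^{\otimes_S(r+1)}\otimes_S\cd(E)(r)\cong\ct_P(r),
\end{equation}
where $S$ acts on cochains through the output. Under this isomorphism,
$\cotr_s$ becomes $f\mapsto1\otimes\dots\otimes1\otimes f$.

The Hochschild differential is the alternating sum of the cofaces
$z\mapsto\mu\circ_2z$, $z\circ_1\mu$, \dots, $z\circ_r\mu$,
$\mu\circ_1z$. Since $\mu$ is killed by $I_2$, the three variables at
the vertex $\mu$ become equal in each of these compositions. By
\eqref{eq:compose}, the $i$-th coface therefore applies the $i$-th
coface to the cochain and inserts a factor $1\in P(x,x')$ between two
variables which have become equal. When $x=x'$, this factor corresponds
to $\lambda=1$.

Hence \eqref{eq:amitsur} identifies the cofaces of $\ct_P$ with those of
the termwise tensor product of two cosimplicial $S$-modules. The first
is the Amitsur complex $\Lambda^{\otimes_S(\bullet+1)}$. The second is
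$\cd(E)$, whose codegeneracies insert $1\in E$.

As $\Lambda$ is faithful, finitely generated and projective, the unit
$S\to\Lambda$ has an $S$-linear retraction. Applying the retraction to
the first factor contracts the augmented Amitsur complex. By the
Eilenberg--Zilber theorem, the map
$M^\bullet\to\Lambda^{\otimes_S(\bullet+1)}\otimes_SM^\bullet$ is then a
homotopy equivalence for every cosimplicial $S$-module $M^\bullet$, with
inverse and homotopies natural in $M^\bullet$. By naturality these
commute with the internal differential of $\cd(E)$, so they extend to
the total complexes.
\end{proof}

\subsection{Comparison of deformation complexes}
\begin{prop}\label{span}
Let $P$ be a jet category whose diagonal is an Azumaya algebra $A$. The
two projections of $J_1\times P$ induce acyclic surjections
\[
\cd(E)\longleftarrow\ct_{J_1\times P}\longrightarrow\cd(A\otimes_SE).
\]
\end{prop}
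\begin{proof}
By \ref{operad} and Lemma \ref{identification}, both maps are surjective
morphisms of multiplicative operads. Their composites with
$\cotr_{(1,s)}$ are the identity of $\cd(E)$ and $\cotr_s$
respectively. By Lemma \ref{cotrace}, applied to $J_1\times P$ and to
$P$, both maps are quasi-isomorphisms.
\end{proof}

\begin{thm}\label{technical}
Let $k$ be any commutative ring, $S$ a smooth $k$-algebra and $B$ an
$S$-algebra, with $S$ and $B$ projective over $k$. Let $A$ be an Azumaya
$S$-algebra with $o(A)$ trivial. Then there are acyclic surjections
$\cc(B)\leftarrow\cw\to\cc(A\otimes_SB)$.
\end{thm}
\begin{proof}
Let $P$ be given by Lemma \ref{category}, and let $E$ be a resolution of
$B$. Then $A\otimes_SB$ is projective over $k$, and $A\otimes_SE$ is a
resolution of it. Propositions \ref{resolution} and \ref{span} give
acyclic surjections
\begin{multline*}
\cc(B)\leftarrow\cg_1\to\cd(E)\leftarrow\ct_{J_1\times P}\\
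\to\cd(A\otimes_SE)\leftarrow\cg_2\to\cc(A\otimes_SB).
\end{multline*}
Let $\cw$ be the fiber product of $\cg_1$, $\ct_{J_1\times P}$ and
$\cg_2$ over $\cd(E)$ and $\cd(A\otimes_SE)$.
\end{proof}

\subsection{Recovering the obstruction}
\begin{prop}\label{converse}
Let $S$ be \'etale over $k[t_1,\dots,t_d]$ and let $A$ be an Azumaya
$S$-algebra. If $\Def(A)$ and $\Def(S)$ are equivalent, then $o(A)$ is
trivial.
\end{prop}
\begin{proof}
We identify $o(A)$ with a Postnikov invariant. Let $F$ be a functor from
test algebras to strict $2$-groupoids, with $F(k)$ equivalent to a
point. Since $k$ is the initial test algebra, an object of $F(k)$ gives
a base object in every $F(\fa)$. This defines functors $\pi_1F$ and
$\pi_2F$.

Let $G$ be a group-valued functor and let $\rho:G\to\pi_1F$ be a
homomorphism. Let $\Gamma$ be the category whose objects are the test
algebras and whose arrows $\fa\to\mathfrak b$ are pairs consisting of a
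homomorphism and an element of $G(\mathfrak b)$. Then $\pi_2F$ is a
module over $\Gamma$. For each arrow $(\varphi,g)$ choose a $1$-morphism
representing $\rho(g)$. For each composable pair of arrows choose a
$2$-morphism comparing the choices. The failure of associativity is a
$3$-cocycle, whose class
\[
\kappa(F,\rho)\in H^3(\Gamma,\pi_2F)=\Ext^3_\Gamma(\ZZ,\pi_2F)
\]
does not depend on the choices. An equivalence carries a system of
choices to a system of choices, and a change of the base object amounts
to a conjugation. So the vanishing of all the classes $\kappa(F,\rho)$
is invariant under equivalence.

For $F=\Def(S)$ all these classes vanish. Indeed, $S\otimes\fa$ is
commutative, so the representing $1$-morphisms are unique, and we may
choose identity $2$-morphisms. Hence all the classes vanish for
$F=\Def(A)$ as well.

For $F=\Def(A)$ the functor $M=\pi_2F$ is $M(\fa)=1+S\otimes\fm$. Take
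the additive group $G(\fa)=\fm^{\oplus d}$. By \'etaleness, translation
of the coordinates $t_i$ extends uniquely to an action of $G(\fa)$ on
$S\otimes\fa$. Let $\fa_{r,l}$ be the polynomial ring in $r$ vector
variables $g_1,\dots,g_r$ of length $d$, truncated in degree $l$. Then
$G^r=\varinjlim_l\Hom(\fa_{r,l},\cdot\,)$. Taking for $x_i$ the
translate of $x_0$ by $g_1+\dots+g_i$, we identify $J_r$ with
$\varprojlim_lS\otimes\fa_{r,l}$. Therefore
\[
U^r=\varprojlim_lM(\fa_{r,l})
\]
is the group of natural maps $G^r\to M$, and $\partial$ is the
differential of group cochains.

Specializing $\sigma$ and $u$, we get automorphisms $\sigma_g$ of
$A\otimes\fa$ and elements $u(g,g')$, natural in $\fa$, with
$\sigma_g\sigma_{g'}=\Ad(u(g,g'))\sigma_{g+g'}$. They define a
homomorphism $\rho:G\to\pi_1F$ and a system of choices for it. By
\eqref{eq:c}, the class $\kappa(F,\rho)$ is, up to sign, the image of
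$o(A)$ under the natural map $H^3(U^\bullet)\to H^3(\Gamma,M)$.

It remains to see that this map is bijective. It comes from the bar
resolution $\ZZ[G^{\bullet+1}]$ of the $\Gamma$-module $\ZZ$. The module
$\ZZ[G^{r+1}]$ is induced from the functor $\ZZ[G^r]$ on test algebras,
and that functor is the direct limit of the projective functors
$\ZZ[\Hom(\fa_{r,l},\cdot\,)]$. Consequently
\[
\Ext^q_\Gamma(\ZZ[G^{r+1}],M)=R^q\varprojlim_lM(\fa_{r,l}).
\]
This vanishes for $q>0$, because the transition maps are surjective.
Hence $U^\bullet$ computes $H^\bullet(\Gamma,M)$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}\label{proof}
Assume (1). By Lemma \ref{smooth} we have
$A\otimes_ZB\cong A'\otimes_SB$, where $S$ is smooth and free over $k$.
The class $o(A')$ is trivial by Proposition \ref{vanishing}. So Theorem
\ref{technical} gives (2).

Proposition \ref{GM} shows that (2) implies (3). Condition (4) is the
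case $Z=B=S_\cyc$, $A=A_\cyc$ of (3).

Assume (4). Then $o(A_\cyc)$ is trivial by Proposition \ref{converse},
and (1) follows from Proposition \ref{nonvanishing}. \qed

\section{Smooth and holomorphic case}

Let $X$ be a $C^\infty$ or complex manifold, with $k=\mathbb C$, or a
smooth scheme over a ring $k$ in which $n$ is invertible. Let $\ca$ be a
sheaf of Azumaya $\co_X$-algebras of degree $n$. Write $\cd(\co_X)$ and
$\cd(\ca)$ for the sheaves of operads of multidifferential cochains.

\begin{thm}\label{sheaves}
There is a canonical sheaf $\ct$ of multiplicative operads on $X$,
together with canonical surjective morphisms
\[
\cd(\co_X)\longleftarrow\ct\longrightarrow\cd(\ca)
\]
which are quasi-isomorphisms of total complexes.
\end{thm}
\begin{proof}
Let $J_r$ now be the sheaf of infinite jets of functions on $X^{r+1}$
along the diagonal. An isomorphism $\sigma$ exists locally. Raising to
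the $n$-th power is bijective on $U^r$, so there is a unique
$u\equiv1$ satisfying \eqref{eq:u} and $\nu(u)=1$. For this $u$ we have
$c=1$ by \eqref{eq:norm}. Let $P_\sigma$ be the jet category constructed
from $\sigma$ and $u$ in Lemma \ref{category}.

A second local choice is $\sigma'=\Ad(g)\sigma$ for a unique $g\equiv1$
with $\nu(g)=1$. The element \eqref{eq:change} satisfies $\nu(u')=1$, so
it is the one attached to $\sigma'$. Hence
$as'_{01}\mapsto ag_{01}s_{01}$ is an isomorphism
$P_{\sigma'}\to P_\sigma$ which is the identity on the diagonal. By the
uniqueness of $g$, these isomorphisms are transitive. So the $P_\sigma$
glue to a canonical sheaf of jet categories $P$ with diagonal $\ca$.

Put $\ct=\ct_{J_1\times P}$, with $E=\co_X$. Sums of products of
functions of single variables are locally dense in $J_r$. So the
constructions of \ref{operad} and \ref{cotracemap} and the proof of
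Proposition \ref{span} apply locally on $X$ without change.
\end{proof}

If $X$ is a $C^\infty$ manifold, the three total complexes and the two
kernels are bounded below complexes of $\co_X$-modules, hence of fine
sheaves. The maps of Theorem \ref{sheaves} therefore give acyclic
surjections on global sections. The proof of Proposition \ref{GM} then
gives a canonical equivalence between the $2$-groupoids of
bidifferential deformations of $\ca$ and of $\co_X$. On isomorphism
classes this recovers the main theorem of \cite{BGNT1}.

\begin{remark}
When the characteristic divides $n$, the proof of Theorem \ref{main}
uses (A3), which is a statement about affine schemes. We make no claim
for non-affine schemes in that case. There even Hochschild homology can
depend on the Brauer class, through its image in $H^2(X,\Omega_X^1)$;
see \cite[\S7]{ABM}.
\end{remark}

\begin{thebibliography}{BGNT3}

\bibitem[ABM]{ABM} B.~Antieau, B.~Bhatt, A.~Mathew,
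\emph{Counterexamples to Hochschild--Kostant--Rosenberg in
characteristic $p$}, arXiv:1909.11437.

\bibitem[BGNT1]{BGNT1} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan,
\emph{Deformations of Azumaya algebras}, arXiv:math/0609575.

\bibitem[BGNT2]{BGNT2} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan,
\emph{Deformation quantization of gerbes}, Adv. Math. 214 (2007).

\bibitem[BGNT3]{BGNT3} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan,
\emph{Formality theorem for gerbes}, arXiv:1308.3951.

\bibitem[B]{B} E.~Brieskorn, \emph{Sur les groupes de tresses},
S\'eminaire Bourbaki, exp.~401, Lecture Notes in Math. 317, Springer,
1973.

\bibitem[CW]{CW} G.~Corti\~nas, C.~Weibel, \emph{Homology of Azumaya
algebras}, Proc. Amer. Math. Soc. 121 (1994), 53--55.

\bibitem[Do]{Do} V.~Dolgushev, \emph{Formality theorem for Hochschild
(co)chains of the algebra of endomorphisms of a vector bundle},
preprint, 2006.

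\bibitem[EM]{EM} S.~Eilenberg, S.~MacLane, \emph{Cohomology and Galois
theory I. Normality of algebras and Teichm\"uller's cocycle}, Trans.
Amer. Math. Soc. 64 (1948), 1--20.

\bibitem[G]{G} M.~Gerstenhaber, \emph{On the deformation of rings and
algebras}, Ann. of Math. 79 (1964), 59--103.

\bibitem[GV]{GV} M.~Gerstenhaber, A.~Voronov, \emph{Homotopy
$G$-algebras and moduli space operad}, Internat. Math. Res. Notices
(1995), 141--153.

\bibitem[GM]{GM} W.~Goldman, J.~Millson, \emph{The deformation theory of
representations of fundamental groups of compact K\"ahler manifolds},
Publ. Math. IH\'ES 67 (1988), 43--96.

\bibitem[Gr]{Gr} A.~Grothendieck, \emph{Le groupe de Brauer I}, in: Dix
expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 46--66.

\bibitem[K]{K} B.~Keller, \emph{Derived invariance of higher structures
on the Hochschild complex}, preprint, 2003.

\bibitem[KO]{KO} M.-A.~Knus, M.~Ojanguren, \emph{Th\'eorie de la descente
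et alg\`ebres d'Azumaya}, Lecture Notes in Math. 389, Springer, 1974.

\bibitem[KOS]{KOS} M.-A.~Knus, M.~Ojanguren, D.~Saltman, \emph{On Brauer
groups in characteristic $p$}, in: Brauer groups, Lecture Notes in Math.
549, Springer, 1976.

\bibitem[LV]{LV} W.~Lowen, M.~Van den Bergh, \emph{The
$B_\infty$-structure on the derived endomorphism algebra of the unit in
a monoidal category}, arXiv:1907.06026.

\bibitem[M]{M} J.~Mundinger, \emph{Twisting the infinitesimal site},
arXiv:2310.06029.

\bibitem[Sch]{Sch} S.~D.~Schack, \emph{Bimodules, the Brauer group,
Morita equivalence, and cohomology}, J. Pure Appl. Algebra 80 (1992),
315--325.

\bibitem[Se]{Se} P.~Seidel, \emph{Fukaya categories and
Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[TV]{TV} G.~Tabuada, M.~Van den Bergh, \emph{Noncommutative
motives of Azumaya algebras}, arXiv:1307.7946.

\bibitem[T]{T} R.~Treger, \emph{On $p$-torsion in \'etale cohomology and
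in the Brauer group}, Proc. Amer. Math. Soc. 78 (1980), 189--192.

\bibitem[V]{V} M.~Verstraete, \emph{Pre-Lie algebras with divided powers
and the Deligne groupoid in positive characteristic}, arXiv:2310.20300.

\end{thebibliography}

\end{document}
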